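\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}
\def\O{\mathcal O}
\def\bO{\overline{\mathcal O}}
\def\bM{\overline M}
\def\bL{\overline L}
\def\bP{\overline P}
\def\cH{\mathcal H}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\g{\mathfrak g}
\def\gl{\mathfrak{gl}}
\def\b{\mathfrak b}
\def\p{\mathfrak p}
\def\m{\mathfrak m}
\def\tA{\mathsf A}
\def\tB{\mathsf B}
\def\tC{\mathsf C}
\def\eps{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\title[An Endomorphismensatz for $\mathrm{GL}(m|n)$]{An Endomorphismensatz and the classification of blocks for $\mathrm{GL}(m|n)$}
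\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brundan and Goodwin showed that the Whittaker coinvariants functor plays the role of Soergel's functor for category $\O$ of $\gl_{m|n}(\C)$. We describe its image on integral blocks by explicit equations, and we present the Soergel algebra of every integral block by generators and relations. We also classify all blocks of $\O$, integral or not, up to Morita equivalence and up to derived equivalence, with no gradability hypothesis. The answers differ from two conjectures of Brundan and Goodwin.
\end{abstract}

\maketitle

\section{Introduction}

This article takes up the questions left open by Brundan and Goodwin in \cite{BG}. They concern category $\O$ for $\g=\gl_{m|n}(\C)$, where $m\le n$, and the principal $W$-algebra $W$ of $\g$. Taking Whittaker coinvariants gives an exact functor $H_0$ from $\O$ to finite-dimensional $W$-modules. By \cite[Theorem 4.8, Corollary 4.9]{BG}, it restricts on the sum of the integral blocks to a Serre quotient functor
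$$
H_0:\O_\Z\to\bO_\Z
$$
which is fully faithful on projectives. This is the counterpart of Soergel's Struktursatz \cite{S}. However, the target is described there only through $H_0$ itself. Brundan and Goodwin asked for a counterpart of the Endomorphismensatz, namely a description by quiver and relations of the basic algebra $B_\xi$ of each block $\bO_\xi$. They computed its Cartan matrix, and for maximally atypical $\xi$ they realized it as the quotient of an idempotented form of $W$ by an annihilator.

The first part of the article solves this problem. In Theorem~\ref{image} we show that a finite-dimensional $W$-module lies in $\bO_\Z$ if and only if
$$
\oint e^{2\pi\sqrt{-1}\,ru}\,d_k'(u)\,d_k(u)^{-1}\,du=0\qquad(k=1,2,\ r\in\Z)
$$
on it. Here $d_1(u),d_2(u)$ are the diagonal currents of $W$ and the contour is a large circle. Then in Theorem~\ref{endo} we give a presentation and a basis of $B_\xi$ for every integral block. Recall that such a block is labelled by its atypicality $t$ and its core $(\mu,\nu)$. All but two of the relations depend only on $t$ and $\mu+\nu$. When $t=0$ the other two become Borel's presentation of the cohomology of a product of two partial flag varieties.

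The second part is about equivalences. For atypical integral blocks, Theorems~\ref{class} and \ref{barclass} say the following.
\begin{itemize}
\item $\O_\xi$ and $\O_{\xi'}$ are derived equivalent if and only if $t=t'$ and the unordered pairs of partitions $\{\mu^T,\nu^T\}$ and $\{\mu'^T,\nu'^T\}$ are equal.
\item $\O_\xi$ and $\O_{\xi'}$ are equivalent if and only if $t=t'$ and a translation or reflection of $\Z$ carries $\{\mu,\nu\}$ to $\{\mu',\nu'\}$. The same criterion holds for $\bO_\xi$ and $\bO_{\xi'}$.
\end{itemize}
Theorem~\ref{class} covers typical and non-integral blocks too. For comparison, \cite[Theorem 4.35]{BG}, which followed low rank results in \cite{CS}, recovers $t,m,n$ and $\mu+\nu$ from the Abelian category. It was left open there whether even $t$ is invariant under gradable derived equivalence. Our results disprove Conjectures 4.34 and 4.37 of \cite{BG}; see Corollary~\ref{counter}. The main idea is that the lattice spanned by the classes of the projectives determines the classes of the Verma modules up to sign, along with an incidence geometry on them.

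We close by mentioning related work. The quotient functor theorem has been extended to other Lie superalgebras in \cite{CCM,CC}. For reductive Lie algebras, blocks were classified by Coulembier \cite{C}, and in type A up to gradable derived equivalence by Coulembier and Mazorchuk \cite{CM}. We use the first result, and remove gradability from the second. Hirota \cite{Hi} reports that an AI system claimed, in conversation with him, a Morita classification of the atypical blocks considered in \cite{BG} and of their quotients, and a counterexample to \cite[Conjecture 4.37]{BG}. To our knowledge proofs of these claims have not appeared, and the route indicated there, through Kac flags and tilting modules, is different from ours. Our use of deformation follows Soergel. The use of contour integrals of Yangian currents is borrowed from \cite{GT}, and homogeneous presentations for modules over purely even truncated shifted Yangians appear in \cite{KTWWY}.

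\vspace{2mm}
\noindent{\em Notation.}
Functors are $\C$-linear, and a derived equivalence is a triangle equivalence of bounded derived categories. Brackets are supercommutators. We ignore the $\Z/2$-gradings of modules, which is harmless by \cite[\S2.3, Remark 4.2]{BG}. We write $\Res$ for the coefficient of $u^{-1}$ in a Laurent series in $u^{-1}$, and also for $\frac1{2\pi\sqrt{-1}}\oint$ over a large circle.

\section{Blocks and their quotients}

In this section we fix notation and state the facts from \cite{BG} that we need. We also record a rigidity property of the cohomology of flag varieties.

\subsection{Combinatorics}
A composition $\lambda\vDash t$ is a tuple $(\lambda_i)_{i\in\Z}=\sum_i\lambda_i\eps_i$ of non-negative integers with sum $t$. Its {\em word} is the weakly increasing sequence containing each $i$ exactly $\lambda_i$ times. We write $\lambda^T$ for the transpose of the partition formed by its non-zero parts.

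A {\em tableau} $\tA$ has a top row $a_1,\dots,a_m$ and a bottom row $b_1,\dots,b_n$ of complex numbers. Tableaux label the Verma modules $M(\tA)$, the irreducibles $L(\tA)$ and their projective covers $P(\tA)$ in $\O$. The integral blocks $\O_\xi$ are labelled by triples $\xi=(\mu,\nu;t)$, where $\mu\vDash m-t$ and $\nu\vDash n-t$ have disjoint supports. We identify $\xi$ with the set of tableaux in the block. These are the ones whose rows have contents $\beta+\mu$ and $\beta+\nu$ for some $\beta\vDash t$, called the {\em type} of the tableau. Put $\gamma:=\mu+\nu$.

We call $\xi$ and $\xi'$ {\em congruent} if $t=t'$ and some map $i\mapsto c\pm i$ carries the unordered pair $\{\mu,\nu\}$ to $\{\mu',\nu'\}$. We call them {\em similar} if $t=t'$ and $\{\mu^T,\nu^T\}=\{\mu'^T,\nu'^T\}$.

\subsection{Whittaker coinvariants}\label{facts}
The algebra $W$ is a subalgebra of $U(\p)$, for a parabolic subalgebra $\p$ whose even part is the standard even Borel subalgebra $\b_{\bar0}$. The following is proved in \cite{BG}.

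We have $H_0(U(\g)\otimes_{U(\p)}V)\cong V$ as $W$-modules for any $\p$-module $V$, and $H_0(M(\tA))$ is the Verma module $\bM(\tA)$ for $W$, of dimension $2^m$ (Theorems 3.11 and 3.14). For $\tA\in\xi$ of type $\beta$ we denote it by $\bM(\beta)$. The category $\bO_\Z=\bigoplus_\xi\bO_\xi$ is the essential image of $\O_\Z$, and it is closed under subquotients (\S4.1 and Lemma 4.7). The irreducible objects of $\bO_\xi$ are the heads $\bL(\lambda)$ of the $\bM(\lambda)$, $\lambda\vDash t$, and have dimension $2^{m-t}$. The projective cover $\bP(\lambda)$ of $\bL(\lambda)$ is also its injective hull (Lemma 4.5). It equals $H_0(P(\tA))$ for the anti-dominant $\tA\in\xi$ of type $\lambda$, and these $P(\tA)$ are the indecomposable prinjectives of $\O_\xi$. The {\em Soergel algebra} is
$$
B_\xi:=\bigoplus_{\kappa,\lambda\vDash t}\Hom_W(\bP(\kappa),\bP(\lambda)),
$$
with multiplication opposite to composition.

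For $\tA$ as above and $\tB\in\xi$ of type $\beta$, BGG reciprocity, Theorem 3.17 and Lemma 4.13 give
\begin{equation}\label{mult}
(P(\tA):M(\tB))=[\bM(\beta):\bL(\lambda)]=\prod_i\binom{\beta_i}{\theta_i},
\qquad\lambda=\beta+\sum_i\theta_i(\eps_{i-1}-\eps_i).
\end{equation}
This is non-zero exactly when each letter of the word of $\beta$ exceeds the corresponding letter of the word of $\lambda$ by $0$ or $1$.

\subsection{Flag algebras}
For $\alpha\vDash a$, let $\cH(\alpha)$ be the commutative algebra generated by the coefficients of monic polynomials $X_i(u)$ of degrees $\alpha_i$, subject to $\prod_iX_i(u)=u^a$. This is the cohomology of a partial flag variety, and has dimension $a!/\prod_i\alpha_i!$. We call it a {\em flag algebra} if $\alpha$ has at least two non-zero parts; otherwise it is $\C$. Given $\xi$ and $\beta\vDash t$, put
$$
\cH_\beta:=\cH(\beta+\mu)\otimes\cH(\beta+\nu),
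$$
and write $X_i(u)$ and $Y_i(u)$ for the generating polynomials of the two factors. Its dimension is the number of tableaux of type $\beta$, so
\begin{equation}\label{dimP}
\dim\bP(\lambda)=2^m\sum_{\beta\vDash t}[\bM(\beta):\bL(\lambda)]\dim\cH_\beta.
\end{equation}

Call a commutative algebra {\em small} if it has a nilpotent ideal of codimension one. It need not be finite-dimensional.

\begin{Proposition}\label{rigid}
Suppose that a small algebra $A$ has tensor decompositions
$$A=A_0\otimes A_1\otimes\dots\otimes A_r=A'_0\otimes A'_1\otimes\dots\otimes A'_{r'},$$
where $A_s\cong\cH(\alpha^s)$ and $A'_s\cong\cH(\alpha'^s)$ are flag algebras for $s\geq1$, and neither $A_0$ nor $A_0'$ has a flag algebra as a tensor factor. Then $r=r'$. After renumbering, for each $s\ge1$ we have $(\alpha^s)^T=(\alpha'^s)^T$, and the maximal ideals of $A_s$ and $A'_s$ generate the same ideal of $A$.
\end{Proposition}

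\begin{proof}
See Appendix~\ref{app}.
\end{proof}

Every small algebra has such a decomposition, since the nilpotency index bounds $r$. Hence, if $Z$ is small, the isomorphism type of $Z\otimes\cH(\alpha^1)\otimes\dots\otimes\cH(\alpha^q)$ together with that of $Z$ determines the flag algebras $\cH(\alpha^s)$ and their partitions $(\alpha^s)^T$, up to order.

\section{The image of the Whittaker coinvariants functor}

We rewrite the relations of $W$ in terms of currents, and deform the objects of $\bO_\Z$ to sums of generic Verma modules. This leads to equations for $\bO_\Z$.

\subsection{Currents}
We use the presentation of $W$ from \cite[Theorem 4.5]{BBG}, as stated in \cite[Theorem 3.1]{BG}. The generators are the coefficients of $d_1(u),d_2(u)\in1+u^{-1}W[[u^{-1}]]$ and odd elements $e^{(r)}$ $(r>s_+)$, $f^{(r)}$ $(r>s_-)$, where $s_++s_-=n-m$. Put
$$
X(u):=u^md_1(-u),\qquad Y(u):=u^nd_2(-u),\qquad C(u):=X(u)^{-1}Y(u),
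$$
and define linear maps $e,f:\C[z]\to W$ by
$$
e(z^k):=(-1)^{k+n-m+1}e^{(s_++1+k)},\qquad f(z^k):=(-1)^kf^{(s_-+1+k)}.
$$
The relations say that $X(u)=\sum_{a=0}^mX^{[a]}u^a$ is a polynomial with commuting coefficients, that the coefficients of $C(u)$ are central, and that
\begin{gather}
[e(g),e(h)]=[f(g),f(h)]=0,\qquad[e(g),f(h)]=\Res ghC,\label{W1}\\
e(g)X(u)=X(u)\,e\Big(g+\frac g{u-z}\Big),\qquad
X(u)f(g)=f\Big(g+\frac g{u-z}\Big)X(u).\label{W2}
\end{gather}
Taking the coefficient of $u^{-1}$ in \eqref{W2} gives
\begin{equation}\label{W3}
\textstyle\sum_aX^{[a]}e(z^ag)=0=\sum_af(z^ag)X^{[a]}.
\end{equation}
For $\phi\in\C[z]$, let $D(\phi):=\Res\phi X'X^{-1}$ and $\nabla\phi:=\phi(z)-\phi(z-1)$. Logarithmic differentiation of \eqref{W2} gives
\begin{equation}\label{W4}
[D(\phi),e(g)]=e(g\nabla\phi),\qquad[D(\phi),f(g)]=-f(g\nabla\phi).
\end{equation}
Finally, let $E(u):=\sum_{k\ge0}e(z^k)u^{-k-1}$ and $F(u):=\sum_{k\ge0}f(z^k)u^{-k-1}$.

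\begin{Lemma}\label{rational}
Let $M$ be a finite-dimensional $W$-module, and let $\omega(u)$ be the determinant of $X(u)$ on $M$.
\begin{enumerate}
\item The series $\omega E$, $\omega F$ and $\omega C$ act on $M$ as polynomials. In particular all of the currents act as rational functions.
\item The joint kernel $M^+$ of the $e(g)$ is stable under $X(u)$ and $Y(u)$, and $Y(u)$ acts on it as a polynomial. Moreover $\dim M\le2^m\dim M^+$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) As $\omega X^{-1}$ is a polynomial, $D(\omega)$ and $D(z\omega)$ act as zero. We have $\omega=\nabla(z\omega)-(z-1)\nabla\omega$, so $e(g\omega)$ and $f(g\omega)$ act as zero for all $g$ by \eqref{W4}. So does $\Res g\omega C$, by \eqref{W1}.

(2) Stability follows from \eqref{W2}. For $v\in M^+$ we have $(\Res gY)v=\sum_ae(g)f(z^a)X^{[a]}v=0$ by \eqref{W3}. Also by \eqref{W3}, $M^+$ is the socle of $M$ as a module over the exterior algebra on $e(1),\dots,e(z^{m-1})$. This gives the inequality.
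\end{proof}

\subsection{Deformation}
The module $\bM(\tA)$ is generated by a vector $v\in\bM(\tA)^+$ on which $X(u)$ and $Y(u)$ act as $\prod_k(u-a_k)$ and $\prod_j(u-b_j)$, and it is universal with this property.

\begin{Lemma}\label{fock}
Suppose that no two entries of $\tA$ differ by an integer. Then $C(u)$ acts on $\bM(\tA)$ as $\prod_j(u-b_j)/\prod_k(u-a_k)$. There are odd operators $\psi_k,\psi_k^*$ $(1\le k\le m)$ on $\bM(\tA)$ with $[\psi_k,\psi_l]=[\psi_k^*,\psi^*_l]=0$ and $[\psi_k,\psi_l^*]=\delta_{k,l}$, such that
$$
E(u)=\sum_k\frac{(\Res_{u=a_k}C)\,\psi_k}{u-a_k},\quad
F(u)=\sum_k\frac{\psi^*_k}{u-a_k},\quad
X(u)=\prod_k(u-a_k+\psi_k^*\psi_k).
$$
\end{Lemma}

\begin{proof}
The first statement holds because $C(u)$ is central. Let $g$ be divisible by $\prod_k(z-a_k)$. Then $e(g)$ and $f(g)$ kill $v$, by \eqref{W3}, and anticommute with every $f(h)$, by \eqref{W1}. Since $\bM(\tA)$ is generated from $v$ by the $f(h)$, they act as zero. So $E$ and $F$ have the stated form, and the relations among the $\psi_k,\psi_k^*$ follow from \eqref{W1}. The formula for $X(u)$ follows from \eqref{W2}.
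\end{proof}

Call $s\in\C^{m+n}$ {\em generic} if no two of its coordinates differ by an integer. Let $\tA+s$ be the tableau with entries $a_k+s_k$ and $b_j+s_{m+j}$.

\begin{Lemma}\label{family}
Let $M\in\bO_\xi$. There are $W$-module structures $V_s$ on a fixed finite-dimensional space, depending continuously on $s$ near $0\in\C^{m+n}$, such that $M$ is a quotient of $V_0$ and $V_s\cong\bigoplus\bM(\tA+s)$ for generic $s$. The sum is over a fixed finite list of $\tA\in\xi$.
\end{Lemma}

\begin{proof}
Write $M=H_0(M')$ with $M'\in\O_\xi$, and let $N$ be a finite-dimensional $\b_{\bar0}$-submodule generating $M'$. Let $N_s$ be the twist of $N$ by the character of $\b_{\bar 0}$ which shifts tableaux by $s$. The $W$-modules
$$
\widetilde V_s:=U(\p)\otimes_{U(\b_{\bar0})}N_s\cong H_0\big(U(\g)\otimes_{U(\b_{\bar0})}N_s\big)
$$
depend polynomially on $s$, and $M$ is a quotient of $\widetilde V_0$. The induced $\g$-module has a Verma flag with sections $M(\tA+s)$, for a fixed list of integral $\tA$. For generic $s$ each $\tA+s$ is alone in its linkage class, so the flag splits.

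On the irreducibles of $\bO_\xi$, the series $C(u)$ acts as $\prod_i(u-i)^{\nu_i-\mu_i}$, which determines $\xi$. So some central element $c$ has different eigenvalues on the finitely many blocks in our list. Let $V_s$ be the image of the spectral projection of $c$ on $\widetilde V_s$ for a small disc around the eigenvalue belonging to $\xi$. The projection is continuous for $s$ near $0$, so its images can be identified continuously with a fixed space.
\end{proof}

We may assume that $|s_k|<\frac14$ for all $k$. By Lemma~\ref{fock} and continuity, the roots of the monic polynomials $\omega$ and $\det(\omega C)$ for $V_s$ are at distance less than $\frac14$ from a fixed finite set of integers. By Lemma~\ref{rational}, the operators $X^{\pm1},C^{\pm1},E,F$ on $V_s$ are therefore continuous in $(s,u)$ for $u$ outside these discs. This gives the following {\em continuity principle}: an identity between contour integrals of the currents, over contours avoiding the discs, holds on every $M\in\bO_\xi$ provided that it is the limit as $s\to 0$ of identities which hold on $\bM(\tA+s)$ for all $\tA\in\xi$ and generic $s$.

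\subsection{Equations for the image}

\begin{Theorem}\label{image}
A finite-dimensional $W$-module lies in $\bO_\Z$ if and only if the identities
\begin{equation}\label{adm}
\Res e^{2\pi\sqrt{-1}\,ru}X'(u)X(u)^{-1}=m,\qquad
\Res e^{2\pi\sqrt{-1}\,ru}Y'(u)Y(u)^{-1}=n
\end{equation}
hold on it for all $r\in\Z$.
\end{Theorem}

\begin{proof}
Let $\mathcal W$ be the category defined by \eqref{adm}. It is closed under subquotients. By Lemma~\ref{fock}, the two integrals act on a generic $\bM(\tA+s)$ with $\tA$ integral as the sums of $e^{2\pi\sqrt{-1}\,rs_k}$ over $k\le m$ and over $k>m$. So $\bO_\Z\subseteq\mathcal W$ by the continuity principle. An irreducible object of $\mathcal W$ has a highest weight vector by Lemma~\ref{rational}(2). Evaluating \eqref{adm} on it shows that its tableau is integral. So the two categories have the same irreducibles.

Suppose that $M\in\mathcal W$ has irreducible socle $\bL(\lambda)\in\bO_\xi$. We claim that $\dim M\le\dim\bP(\lambda)$. Decompose $M^+$ into generalized eigenspaces for $X(u)$ and $Y(u)$. The space of eigenvectors belonging to a tableau $\tB$ is $\Hom_W(\bM(\tB),M)$, which has dimension at most $[\bM(\tB):\bL(\lambda)]$. So the generalized eigenspaces $M_\beta^+$ are indexed by types $\beta$ in $\xi$.

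On $M_\beta^+$, Hensel's lemma gives $X(u)=\prod_iX_i(u-i)$, where $X_i$ is monic of degree $\beta_i+\mu_i$ and its other coefficients are nilpotent. Let $\pi_k$ be the $k$th power sum of the roots of $\prod_iX_i(u)$. It vanishes for large $k$, and \eqref{adm} says that $\sum_{k\ge1}(2\pi\sqrt{-1}\,r)^k\pi_k/k!=0$ for all $r$. Hence $\pi_k=0$ for $k\geq 1$, that is, $\prod_iX_i(u)=u^m$. The same argument applies to $Y$. Thus $M_\beta^+$ is a module over the local algebra $\cH_\beta$, and its socle has dimension at most $[\bM(\beta):\bL(\lambda)]$. It follows that $\dim M^+_\beta\le[\bM(\beta):\bL(\lambda)]\dim\cH_\beta$. Now Lemma~\ref{rational}(2) and \eqref{dimP} prove the claim.

Given an embedding $\bP(\lambda)\subseteq N$ in $\mathcal W$, choose a submodule $N'$ which is maximal subject to $N'\cap\bP(\lambda)=0$. Then $N/N'$ has socle $\bL(\lambda)$, so $N=\bP(\lambda)\oplus N'$ by the claim. Hence $\bP(\lambda)$ is injective in $\mathcal W$. Every object of $\mathcal W$ therefore embeds into a finite sum of such modules, and so lies in $\bO_\Z$.
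\end{proof}

\section{The Endomorphismensatz}

Throughout the section we fix $\xi=(\mu,\nu;t)$ and put $I:=\supp\mu$. We define an algebra $R_\xi$ by generators and relations, bound its dimension, and identify it with $B_\xi$ by making it act on the objects of $\bO_\xi$.

\subsection{Generators and relations}
Take the quiver with vertices $\lambda\vDash t$ and the following arrows out of $\lambda$, for each $i\in\Z$:
\begin{itemize}
\item loops, which are the non-leading coefficients of a monic polynomial $T_i(u)$ of degree $\lambda_i$ and of a Laurent series $G_i(u)=u^{\gamma_i}+(\text{lower powers of }u)$;
\item arrows $e_i(z^k)$ to $\lambda+\eps_i-\eps_{i-1}$ and $f_i(z^k)$ to $\lambda-\eps_i+\eps_{i-1}$, for $k\ge0$.
\end{itemize}
An arrow whose target is not a composition is interpreted as zero. We compose paths from right to left, write $1_\lambda$ for the trivial paths, and extend $e_i,f_i$ linearly to $\C[z]$. Put $p_i(\phi):=\Res\phi T_i'T_i^{-1}$, so that the $p_i(z^k)$ are the power sums of the roots of $T_i$. Let $R_\xi$ be the quotient of the path algebra by the following relations, imposed at every vertex.
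\begin{itemize}
\item[(R1)] The coefficients of the $T_i$ commute, and those of the $G_i$ commute with all arrows.
\item[(R2)] $[p_j(\phi),e_i(g)]=(\delta_{j,i}-\delta_{j,i-1})e_i(\phi g)$ and $[p_j(\phi),f_i(g)]=(\delta_{j,i-1}-\delta_{j,i})f_i(\phi g)$.
\item[(R3)] $[e_i(g),e_j(h)]=[f_i(g),f_j(h)]=0$ and $[e_i(g),f_j(h)]=\delta_{i,j}\Res ghG_i$, where the $e_i(g)$ and $f_i(g)$ are odd.
\item[(R4)] $\prod_iT_i(u)\prod_{i\in I}G_i(u)=u^m$ and $\prod_iT_i(u)\prod_{i\notin I}G_i(u)=u^n$.
\end{itemize}
The products are finite, because (R3) gives $G_i1_\lambda=1_\lambda$ if $\gamma_i=\lambda_i=\lambda_{i-1}=0$.

For $\beta\vDash t$, let $S(\beta):=\{(i,k)\mid0\le k<\beta_i\}$, a set of size $t$. For $J\subseteq S(\beta)$, let $e_J$ and $f_J$ be the products of the $e_i(z^k)$ and of the $f_i(z^k)$ over $(i,k)\in J$, in some fixed order. Put $|\beta|:=\sum_ii\beta_i$, and let $R_{>k}$ be the ideal generated by the $1_\beta$ with $|\beta|>k$.

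\begin{Theorem}\label{endo}
There is an isomorphism $R_\xi\cong B_\xi$ taking $1_\lambda$ to the identity of $\bP(\lambda)$. For each $\beta\vDash t$ there is an isomorphism
\begin{equation}\label{cartan}
\cH_\beta\to1_\beta(R_\xi/R_{>|\beta|})1_\beta,\qquad
(X_i,Y_i)\mapsto\begin{cases}(T_iG_i,\,T_i)&\text{if }i\in I,\\(T_i,\,T_iG_i)&\text{if }i\notin I.\end{cases}
\end{equation}
Lift a basis of $\cH_\beta$ to polynomials $h$ in the loops at $\beta$. Then the elements
\begin{equation}\label{basis}
f_J\,h1_\beta\,e_{J'}\qquad(\beta\vDash t,\ \ J,J'\subseteq S(\beta))
\end{equation}
form a basis of $R_\xi$, and those with $|\beta|>k$ form a basis of $R_{>k}$.
\end{Theorem}

\subsection{A spanning set}

\begin{Lemma}\label{span}
The map \eqref{cartan} is well defined and surjective. The elements \eqref{basis} span $R_\xi$, and those with $|\beta|>k$ span $R_{>k}$. The number of them starting at $\lambda$ is $2^{t-m}\dim\bP(\lambda)$.
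\end{Lemma}

\begin{proof}
We have
\begin{equation}\label{newton}
T_i(u)1_\lambda=u^{\lambda_i}\exp\Big(-\sum_{k\ge1}p_i(z^k)u^{-k}/k\Big)1_\lambda.
\end{equation}
So (R2) gives $T_i(u)f_i(g)=f_i(\frac g{u-z})T_i(u)$ and $e_i(g)T_i(u)=T_i(u)e_i(\frac g{u-z})$. Write $T_i(u)=\sum_aT_i^{[a]}u^a$ and take coefficients of $u^{-1}$ to get
\begin{equation}\label{trunc}
\textstyle\sum_af_i(z^ag)T_i^{[a]}1_\beta=0=\sum_a1_\beta T_i^{[a]}e_i(z^ag).
\end{equation}
Let $R^0_\beta$ be the commutative algebra generated by the loops at $\beta$. By (R1)--(R3), $R_\xi$ is spanned by products of a monomial in the $f$'s, an element of some $R^0_\beta$, and a monomial in the $e$'s. As the $f$'s anticommute, any one of them can be moved next to $R^0_\beta$ and reduced by \eqref{trunc}, and likewise for the $e$'s. So $R_\xi=\sum f_JR_\beta^0e_{J'}$, with $J,J'\subseteq S(\beta)$.

Each $e$ raises $|\cdot|$ by one and each $f$ lowers it by one. Hence, modulo $R_{>|\beta|}$, we have $R_\xi1_\beta=\sum_Jf_JR^0_\beta$ and $1_\beta R_\xi=\sum_{J'}R_\beta^0e_{J'}$. It follows that $R_{>k-1}/R_{>k}$ is spanned by the $f_JR_\beta^0e_{J'}$ with $|\beta|=k$. Also $R_{>k}1_\lambda=0$ for $k\ge|\lambda|+t$, so the resulting filtration of $R_\xi1_\lambda$ is finite.

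Multiply the first identity in \eqref{trunc} on the left by $e_i(1)$. By (R3), this gives $(\Res gT_iG_i)1_\beta\in R_{>|\beta|}$ for all $g$. So $T_iG_i1_\beta$ is a polynomial modulo $R_{>|\beta|}$. By (R4), the map \eqref{cartan} is now well defined, and it is onto. This proves the spanning statements. Finally, the number of $J'\subseteq S(\beta)$ such that $1_\beta e_{J'}$ starts at $\lambda$ is the product in \eqref{mult}. So the count follows from \eqref{dimP}.
\end{proof}

\subsection{Local currents}
Let $M$ be an object of $\bO_\xi$ or one of the modules $V_s$ of Lemma~\ref{family}. Write $\Res_i$ for $\frac1{2\pi\sqrt{-1}}\oint$ over the circle $|u-i|=\frac13$. Define operators on $M$ by
\begin{gather*}
D_i(\phi):=\Res_i\phi(u-i)X'X^{-1},\qquad\Gamma_i(\phi):=\Res_i\phi(u-i)C'C^{-1},\\
C_i(u):=u^{\nu_i-\mu_i}\exp\Big(-\sum_{k\ge1}\Gamma_i(z^k)u^{-k}/k\Big),\\
\tilde e_i(g):=\Res_ig(u-i)C_i(u-i)C(u)^{-1}E(u),\qquad\tilde f_i(g):=\Res_ig(u-i)F(u).
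\end{gather*}
The contour for $\Gamma_i$ can be shrunk to radius $\frac14$, so $C_i(u)$ converges for $|u|>\frac14$, locally uniformly in $s$. Put $E_i(u):=\sum_k\tilde e_i(z^k)u^{-k-1}$ and $F_i(u):=\sum_k\tilde f_i(z^k)u^{-k-1}$.

For $i\notin I$, let $G_i:=C_i$, $e_i:=\tilde e_i$, $f_i:=\tilde f_i$ and $K_i(\phi):=0$. For $i\in I$ the series $C_i$ has negative degree, and we let
\begin{gather*}
G_i:=C_i^{-1},\qquad e_i(g):=\Res gG_iE_i,\qquad f_i(g):=-\Res gG_iF_i,\\
K_i(\phi):=\Res\phi\,G_iF_iE_i.
\end{gather*}
Finally let
\begin{equation}\label{pdef}
p_i(\phi):=D_i(\phi)+K_i(\phi)-K_{i+1}(\phi)+\begin{cases}\Gamma_i(\phi)&\text{if }i\in I,\\0&\text{if }i\notin I.\end{cases}
\end{equation}
All of these operators lie in the image of $W$ and commute with module homomorphisms. We call $\tilde e_i(z^k)$ and $\tilde f_i(z^k)$, for $i\in I$ and $0\le k<\mu_i$, the {\em core operators}.

\begin{Lemma}\label{action}
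On any $M\in\bO_\xi$, the $p_i(1)$ are simultaneously diagonalizable, and their joint eigenvalues are compositions $\lambda\vDash t$. Let $1_\lambda$ be the corresponding projections, and define $T_i(u)$ by \eqref{newton}. This makes $M$ into an $R_\xi$-module, and the action supercommutes with the core operators. Moreover $[\tilde e_i(g),\tilde f_j(h)]=\delta_{i,j}\Res ghC_i$, while the $\tilde e$'s anticommute, as do the $\tilde f$'s.
\end{Lemma}

\begin{proof}
By the continuity principle, we may compute on $\bM(\tA+s)$ with $\tA\in\xi$ of type $\beta$ and $s$ generic. (The first assertion amounts to polynomial identities, and the $1_\lambda$ are polynomials in the $p_i(1)$.) Put
$$
\mathsf x_i:=\{s_k\mid a_k=i\},\qquad\mathsf y_i:=\{s_{m+j}\mid b_j=i\},
$$
so that $C_i(u)=\prod_{y\in\mathsf y_i}(u-y)/\prod_{x\in\mathsf x_i}(u-x)$. For $x=s_k\in\mathsf x_i$, write $\psi_x,\psi_x^*$ for the operators $\psi_k,\psi_k^*$ of Lemma~\ref{fock}. Put $n_x:=\psi_x^*\psi_x$, and let $r_x$ be the residue of $C_i$ at $x$. That lemma gives
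\begin{gather*}
E_i(u)=\sum_{x\in\mathsf x_i}\frac{r_x\psi_x}{u-x},\qquad F_i(u)=\sum_{x\in\mathsf x_i}\frac{\psi^*_x}{u-x},\\
D_i(\phi)=\sum_{x\in\mathsf x_i}\phi(x)(1-n_x)+\sum_{x\in\mathsf x_{i+1}}\phi(x)n_x.
\end{gather*}
The last sentence of the lemma follows.

Now let $i\in I$. Then $C_i(u)=\sum_xr_x/(u-x)$, so
$$
[E_i(u),F_i(v)]=\frac{C_i(u)-C_i(v)}{v-u}.
$$
For $y\in\mathsf y_i$, let $r_y:=1/C_i'(y)$ be the residue of $G_i$ at $y$, and put
$$\psi_y:=E_i(y),\qquad\psi_y^*:=-r_yF_i(y),\qquad n_y:=\psi_y^*\psi_y.$$
Then $[\psi_y,\psi^*_{y'}]=\delta_{y,y'}$. The functions $G_iE_i$ and $G_iF_i$ have poles only in $\mathsf y_i$. The function $G_iF_iE_i$ has simple poles, with residues $n_x$ at $x\in\mathsf x_i$ and $-n_y$ at $y\in\mathsf y_i$. Hence
$$
K_i(\phi)=\sum_{x\in\mathsf x_i}\phi(x)n_x-\sum_{y\in\mathsf y_i}\phi(y)n_y,\qquad
\Gamma_i(\phi)=\sum_{y\in\mathsf y_i}\phi(y)-\sum_{x\in\mathsf x_i}\phi(x).
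$$

Put $\mathsf w_i:=\mathsf y_i$ for $i\in I$ and $\mathsf w_i:=\mathsf x_i$ otherwise, so that $\mathsf w_i$ has $\beta_i$ elements. For every $i$, we have shown that
\begin{gather*}
e_i(g)=\sum_{w\in\mathsf w_i}g(w)r_w\psi_w,\qquad f_i(g)=\sum_{w\in\mathsf w_i}g(w)\psi_w^*,\\
p_i(\phi)=\sum_{w\in\mathsf w_i}\phi(w)(1-n_w)+\sum_{w\in\mathsf w_{i+1}}\phi(w)n_w.
\end{gather*}
Here $\mathsf w_i$ is the set of poles of $G_i$, the $r_w$ are its residues, and the $t$ pairs $\psi_w,\psi_w^*$ satisfy the standard Clifford relations. The $n_w$ are commuting idempotents. On a joint eigenspace, $T_i$ is the polynomial whose roots are the $w\in\mathsf w_i$ with $n_w=0$ and the $w\in\mathsf w_{i+1}$ with $n_w=1$. The first assertion and (R1)--(R3) follow. The two products in (R4) act as $\prod_{k\le m}(u-s_k)$ and $\prod_{k>m}(u-s_k)$, which gives (R4) in the limit.

Finally, let $i\in I$, $\deg g<\mu_i$ and $y\in\mathsf y_i$. Both $[\tilde e_i(g),F_i(y)]$ and $[E_i(y),\tilde f_i(g)]$ equal $\sum_xg(x)r_x/(y-x)$. This is the sum of all residues of $g(u)C_i(u)/(y-u)$, a rational function of degree at most $-2$, so it is zero. Thus the core operators anticommute with all the $\psi_w$ and $\psi_w^*$.
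\end{proof}

\begin{Lemma}\label{generate}
For $M\in\bO_\xi$, the image of $W$ in $\End_\C(M)$ is generated by the image of $R_\xi$ and the core operators.
\end{Lemma}

\begin{proof}
The subalgebra that they generate contains the coefficients of every $C_i$. For $i\in I$, the operator $e_i(z^k)$ equals $\tilde e_i(z^{k+\mu_i})$ plus a combination of the $\tilde e_i(z^l)$, $l<k+\mu_i$, whose coefficients are coefficients of $G_i$. By induction the subalgebra contains all $\tilde e_i(g)$, and likewise all $\tilde f_i(g)$. So it contains all $K_i(\phi)$, and then all $D_i(\phi)$ by \eqref{pdef}. By the continuity principle,
\begin{gather*}
C(u)=\prod_iC_i(u-i),\qquad D(\phi)=\sum_iD_i(\phi(z+i)),\qquad f(g)=\sum_i\tilde f_i(g(z+i)),\\
e(g)=\sum_i\tilde e_i\Big(g(z+i)\prod_{j\ne i}C_j(z+i-j)\Big).
\end{gather*}
In the last formula $\tilde e_i$ is applied termwise to a power series in $z$ with central coefficients, which converges for $|z|<\frac34$. The left hand sides generate $W$.
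\end{proof}

\subsection{Proof of Theorem~\ref{endo}}
For $i\in I$, the matrix $(\Res u^{k+l}C_i)_{0\le k,l<\mu_i}$ has central entries. They are $0$ for $k+l<\mu_i-1$ and $1$ for $k+l=\mu_i-1$, so the matrix is invertible. After multiplying the core operators $\tilde e_i(z^k)$ by its inverse, the core operators become $m-t$ pairs of standard Clifford generators. Let $M^\circ$ be the joint kernel in $M\in\bO_\xi$ of the core operators $\tilde e_i(z^k)$. Then $M$ is the direct sum of $2^{m-t}$ copies of $M^\circ$, obtained by applying the monomials in the core operators $\tilde f_i(z^k)$. By Lemma~\ref{action}, $M\mapsto M^\circ$ is an exact functor to $R_\xi$-modules.

The space $\bL(\lambda)^\circ$ is one-dimensional, so it is spanned by the highest weight vector. On this vector $K_i(1)=0$, $D_i(1)=\lambda_i+\mu_i$ and $\Gamma_i(1)=\nu_i-\mu_i$. Hence $\bL(\lambda)^\circ=1_\lambda\bL(\lambda)^\circ$. Lift the vector to $v_\lambda\in1_\lambda\bP(\lambda)^\circ$. Evaluation at $v_\lambda$ gives a map
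\begin{equation}\label{eval}
\Hom_W(\bP(\lambda),M)\to1_\lambda M^\circ.
\end{equation}
This is a natural transformation of exact functors which is bijective for irreducible $M$, hence for all $M$.

Apply the $2^{m-t}$ monomials in the core operators $\tilde f_i(z^k)$ to $R_\xi v_\lambda\subseteq\bP(\lambda)^\circ$. The span of the result is stable under $R_\xi$ and the core operators, so it is a $W$-submodule by Lemma~\ref{generate}. It contains the generator $v_\lambda$, so it is $\bP(\lambda)$. Comparing dimensions gives $R_\xi v_\lambda=\bP(\lambda)^\circ$. By Lemma~\ref{span}, the surjection $R_\xi1_\lambda\to\bP(\lambda)^\circ$ must be bijective, and the elements \eqref{basis} must be linearly independent. In particular \eqref{cartan} is injective. Using \eqref{eval}, we obtain bijections
$$
1_\kappa R_\xi1_\lambda\to\Hom_W(\bP(\kappa),\bP(\lambda)),\qquad x\mapsto(v_\kappa\mapsto xv_\lambda).
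$$
They take products to opposite compositions, so they give the isomorphism $R_\xi\cong B_\xi$.\qed

\begin{Remark}
The relations are homogeneous if the $k$th non-leading coefficients of $T_i$ and $G_i$ have degree $2k$, and $e_i(z^k)$ and $f_i(z^k)$ have degree $2k+1+\gamma_i$. We have not proved that this grading is the one inherited from the Koszul grading in \cite[\S4.7]{BG}, and we do not use it.
\end{Remark}

\section{Equivalences between blocks}

We first classify the blocks of $\O$; this does not depend on the last two sections. Then we use Theorem~\ref{endo} to classify the atypical blocks of $\bO_\Z$.

\subsection{The classification}
By \cite[Theorem 3.10]{CMW}, any block of $\O$ is equivalent to an integral block for a direct sum of general linear Lie superalgebras, with one summand for each coset of $\Z$ met by the entries of its tableaux. We write such a block as an outer tensor product. For a sequence $\alpha$ of positive integers with sum $a$, let $\O(\alpha)$ be an integral block for $\gl_a(\C)$ with stabilizer $S_{\alpha_1}\times S_{\alpha_2}\times\cdots$. By \cite{S}, it depends only on $\alpha$ up to reversal, and its center is $\cH(\alpha)$. A typical block $\O_{(\mu,\nu;0)}$ is equivalent to a block for $\g_{\bar0}$ \cite{G}, namely the product of the two categories $\O(\alpha)$ given by the non-zero parts of $\mu$ and of $\nu$. Factors for which $\alpha$ has at most one part can be dropped. So every block is equivalent to one of the form
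\begin{equation}\label{block}
\mathcal B=\O_{\xi_1}\boxtimes\dots\boxtimes\O_{\xi_r}\boxtimes\O(\alpha^1)\boxtimes\dots\boxtimes\O(\alpha^q),
\end{equation}
where each $\xi_s$ has atypicality $t_s>0$ and each $\alpha^j$ has at least two parts.

\begin{Theorem}\label{class}
Let $\mathcal B$ and $\mathcal B'$ be blocks of the form \eqref{block}.
\begin{enumerate}
\item They are derived equivalent if and only if $r=r'$, $q=q'$ and, after renumbering, each $\xi_s$ is similar to $\xi'_s$ and each $\alpha^j$ is a rearrangement of $\alpha'^j$.
\item They are equivalent if and only if $r=r'$, $q=q'$ and, after renumbering, each $\xi_s$ is congruent to $\xi'_s$ and each $\alpha^j$ is $\alpha'^j$ or its reverse.
\end{enumerate}
\end{Theorem}

The ``if'' statements are known. Congruences are realized by automorphisms of $U(\g)$; see \cite[\S4.8]{BG}. Interchanging the $i$th and $(i+1)$th parts of a core is realized by the derived equivalence of \cite[Theorem 6.4]{CR}, applied to the categorical action on one factor; see \cite[Theorem 4.33]{BG}. We prove the converses in \S\ref{proofclass}.

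\subsection{The lattice of projectives}
Let $\mathcal Y$ be the finite set of labels for the product of the $\O(\alpha^j)$, with its Bruhat order. The Verma modules in $\mathcal B$ are labelled by the set $\mathcal X:=\xi_1\times\dots\times\xi_r\times\mathcal Y$, whose elements we call {\em points}. Take a point, and choose a top box and a bottom box with equal entries in one of its $r$ tableaux. Letting the common entry run through $\Z$ gives a subset of $\mathcal X$ which we call a {\em line}.

To a projective $P$ we attach the function $\tA\mapsto(-1)^{b(\tA)}(P:M(\tA))$ on $\mathcal X$, where $b(\tA)$ is the sum of the bottom entries of the $r$ tableaux. This identifies the Grothendieck group of projectives with a lattice $\Lambda\subseteq\ell^2(\mathcal X,\R)$. By BGG reciprocity, the inner product of $[P]$ and $[P']$ is $\dim\Hom(P,P')$. Let $v_\tA$ be the characteristic function of the point $\tA$.

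\begin{Lemma}\label{lattice}
The lattice $\Lambda$ consists of the finitely supported integer-valued functions whose sum over every line is zero. Each $v_\tA$ is a weak limit of elements of $\Lambda$.
\end{Lemma}

\begin{proof}
Both statements pass to tensor products. They are clear for $\O(\alpha)$, which has finite global dimension. So consider $\O_\Z$. The Verma classes span the $\mathfrak{sl}_\infty$-module $V^{\otimes m}\otimes V_*^{\otimes n}$, where $V$ is the natural module and $V_*$ is its restricted dual \cite[\S4.1]{BG}. With our signs, the $v_\tA$ are the monomials in dual bases of $V$ and $V_*$. By \cite{HPS}, the projective classes span the socle of the complexified Grothendieck group, hence also the socle of this submodule. By \cite[Theorem 2.2]{PS}, that socle is the joint kernel of the contractions. The coordinates of the contractions are the sums over lines. This proves the first statement over $\C$. It holds over $\Z$ because the Verma multiplicities of projectives are unitriangular.

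In particular, the sum of the lattices for all blocks of $\O_\Z$ is stable under the off-diagonal matrix units $E_{a,c}$ of $\mathfrak{sl}_\infty$. Given $\tA$ and large $N$, replace the top row of $\tA$ by $N+1,\dots,N+m$. The resulting tableau $\tB$ lies on no line. So $E_{a_1,N+1}\cdots E_{a_m,N+m}v_\tB$ belongs to $\Lambda$. This vector is $v_\tA$ plus at most $(n+1)^m$ terms $\pm v_\tC$, where each $\tC$ has an entry greater than $N$. It tends weakly to $v_\tA$ as $N\to\infty$.
\end{proof}

\begin{Lemma}\label{points}
A derived equivalence between $\mathcal B$ and $\mathcal B'$ gives an isomorphism of their centers and an isometry $\Lambda\cong\Lambda'$. Any isometry $\Lambda\cong\Lambda'$ is given by $v_\tA\mapsto\pm v_{\varphi(\tA)}$ for a bijection $\varphi:\mathcal X\to\mathcal X'$.
\end{Lemma}

\begin{proof}
We first show, by an argument of Happel \cite{Ha}, that $M\in D^b(\mathcal B)$ is perfect if and only if $\Hom(M,-)^*$ is representable. If $M$ is perfect, it is represented by the image of $M$ under the Nakayama functor, a bounded complex of injectives of finite length. Conversely, suppose that it is represented by $N$. Then $\Hom(M,L[k])^*=\Hom(L,N[-k])$ vanishes for all irreducible $L$ once $k$ exceeds a bound independent of $L$. So the minimal projective resolution of $M$ is finite.

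Thus a derived equivalence restricts to an equivalence of the categories of perfect complexes. This preserves Euler forms, so it gives the isometry. By \cite[\S9.2]{K1}, there is then also an equivalence given by a complex of bimodules, so the two blocks have the same Hochschild cohomology \cite[\S5.4]{K2}. In particular they have the same center.

By Lemma~\ref{lattice}, the span of $\Lambda$ is dense in $\ell^2(\mathcal X,\R)$. So an isometry of lattices extends to the Hilbert spaces. The image of $v_\tA$ is a unit vector which is a weak limit of integer-valued functions. It is therefore $\pm v_{\tA'}$ for some $\tA'$.
\end{proof}

\subsection{Recovering the cores}\label{geometry}
Put $t:=t_1+\dots+t_r$. For each $s$, choose $t_s$ disjoint pairs of boxes in the $s$th tableau, each pair consisting of a top and a bottom box, and fill the other boxes with the core of $\xi_s$. Choose also an element of $\mathcal Y$. The points obtained by putting equal entries into the two boxes of each pair form a {\em flat}. A flat is a copy of $\Z^t$, its coordinate lines are lines, and every point lies in some flat.

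A point of a flat is {\em generic} if, for each $s$, the $t_s$ coordinates belonging to $s$ are distinct and lie outside the support of the core of $\xi_s$. A generic point lies on exactly $t$ lines and in a unique flat. A non-generic point of a flat lies on a further line, which meets the flat in that point only. A {\em cube} is a subset $\{p_1,q_1\}\times\dots\times\{p_t,q_t\}$ of a flat consisting of $2^t$ generic points. A line is {\em generic} if it contains a generic point. It then lies in a unique flat, and all but finitely many of its points are generic.

In the next two lemmas, $\varphi$ is the bijection attached to an isometry $\Lambda\cong\Lambda'$. Each argument applies to $\varphi^{-1}$ as well.

\begin{Lemma}\label{lines}
We have $t=t'$, and $\varphi$ preserves cubes, generic points and generic lines. It also preserves the property that two generic lines lie in the same flat.
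\end{Lemma}

\begin{proof}
A non-zero finitely supported function on $\Z^t$ with sum zero over all coordinate lines has at least $2^t$ points in its support. Equality holds only for multiples of $\bigotimes_k(v_{p_k}-v_{q_k})$. This follows by induction, since at least two parallel hyperplanes meet the support, and if there are just two then the restrictions to them are opposite. Such a tensor, on a flat, lies in $\Lambda$ exactly when its support is a cube, by the remarks on lines above. Hence the minimum of the quadratic form on $\Lambda\setminus\{0\}$ is $2^t$, and the cubes are the supports of the minimal vectors. So $t=t'$ and $\varphi$ preserves cubes. It preserves generic points, as these are the points of cubes.

A cube containing two points contains the whole face that they span. It follows that two distinct generic points are collinear if and only if the set of the two is an intersection of cubes. So $\varphi$ preserves collinearity of generic points. The sets of generic points of generic lines are the maximal sets of pairwise collinear generic points. Also, two generic points lie in the same flat if and only if they are joined by a chain of collinear generic points.

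It remains to treat the non-generic points of a generic line $\ell$. Let $\ell'$ be the line containing the images of its generic points. The characteristic function of $\ell$ annihilates $\Lambda$. So some function $g$ with support $\varphi(\ell)$ and values $\pm1$ there annihilates $\Lambda'$. Pairing $g$ with the minimal vectors whose cubes have an edge on $\ell'$ shows that $g$ is constant on the generic points of $\ell'$. Subtracting that multiple of the characteristic function of $\ell'$ leaves a finitely supported function annihilating $\Lambda'$. It is zero by Lemma~\ref{lattice}. So $\varphi(\ell)=\ell'$.
\end{proof}

Let $\ell$ be a generic line which varies the $s$th tableau, and write $\xi_s=(\mu,\nu;t_s)$. We identify $\ell$ with $\Z$ by means of the varying entry. Its non-generic points are of two kinds. The {\em core points} are the $j\in\supp\gamma$, and we say that two of them have the {\em same side} if both lie in $\supp\mu$ or both in $\supp\nu$. The {\em collision points} are the other $t_s-1$ coordinates belonging to $s$.

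\begin{Lemma}\label{cores}
On each generic line, $\varphi$ preserves collision points, core points $j$, their multiplicities $\gamma_j$, and the relation of having the same side. It also preserves the property that two lines through a generic point vary the same tableau.
\end{Lemma}

\begin{proof}
A collision point of $\ell$ lies on a second generic line in the same flat. At a core point $j$, the $s$th tableau contains $j$ once in one row and $\gamma_j+1$ times in the other. The generic lines through this point are the $\gamma_j+1$ lines which vary two of these entries, and they lie in different flats. So the first three assertions follow from Lemma~\ref{lines}.

Picture a generic line by replacing its two varying entries with stars. Call two distinct generic lines {\em adjacent} if they share a core point. This means that one is obtained from the other by interchanging a star with a core entry $j$ in the same row, and they then meet at $j$. Let $\ell_j$ and $\ell_k$ be adjacent to $\ell$ at core points $j\ne k$. If $j$ and $k$ have different sides, the two interchanges are in different rows. Performing both gives a second line adjacent to $\ell_j$ and $\ell_k$.

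Suppose instead that $j$ and $k$ have the same side. Then $\ell,\ell_j,\ell_k$ differ only in three boxes of one row, where they read
$$
(*,j,k),\qquad(j,*,k),\qquad(k,j,*).
$$
A line adjacent to both $\ell_j$ and $\ell_k$ has $j$ or $*$ in the first of these boxes, and also has $k$ or $*$ there. So it has $*$ there, and it is $\ell$. Thus adjacency determines whether $j$ and $k$ have the same side.

Finally, take two distinct lines through a generic point $\tA$. They vary the same tableau if and only if they contain generic points $\tB$ and $\tC$, respectively, such that no cube contains $\tA$, $\tB$ and $\tC$. Indeed, in that case we can give the two varying entries the same new value, and otherwise there is no obstruction.
\end{proof}

\subsection{Proof of Theorem~\ref{class}}\label{proofclass}
Suppose that $\mathcal B$ and $\mathcal B'$ are derived equivalent, and take $\varphi$ from Lemma~\ref{points}. The lines through a generic point fall into classes of sizes $t_1,\dots,t_r$, according to the tableau that they vary. Apply Lemma~\ref{cores} to one line $\ell_s$ from each class. This shows that $r=r'$ and, after renumbering, $\xi_s$ is similar to $\xi'_s$.

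By the ``if'' statement, the products of the atypical factors of $\mathcal B$ and $\mathcal B'$ are derived equivalent. So they have the same center $Z$. This algebra is small. Indeed, a central element acts by the same scalar on all irreducibles of a block. Moreover the endomorphism algebras of the indecomposable projectives have bounded dimension, because these modules are summands of modules induced from indecomposable projectives for the even part, so have Verma flags of bounded length. The centers of $\mathcal B$ and $\mathcal B'$ are $Z\otimes\bigotimes_j\cH(\alpha^j)$ and $Z\otimes\bigotimes_j\cH(\alpha'^j)$. Now Lemma~\ref{points} and Proposition~\ref{rigid} complete the proof of (1).

Suppose next that $\varphi$ comes from an equivalence $\mathcal B\cong\mathcal B'$. Then it preserves the supports of indecomposable projectives, and those of indecomposable prinjectives. Call two points $j<k$ of $\ell_s$ {\em neighbors} if they lie in the support of a common indecomposable prinjective. By \eqref{mult}, this holds exactly when the words of their types differ by at most one in each letter. Equivalently, every integer strictly between $j$ and $k$ is a collision point. So two non-collision points are neighbors if and only if they are consecutive among the non-collision points. The collision points between them are then precisely the collision points which are neighbors of both. Hence $\varphi$ has the form $j\mapsto c\pm j$ on the non-collision points of $\ell_s$. By Lemma~\ref{cores}, $\xi_s$ is congruent to $\xi'_s$.

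It remains to treat the $\alpha^j$. By \cite[\S\S3.2, 3.4]{C}, the poset $\mathcal Y$ determines them up to order and reversal. If $r=0$, then $\mathcal Y\cong\mathcal Y'$ by \cite[Theorem 1]{C}. So assume that $r>0$. Two generic points have the same component in $\mathcal Y$ if and only if they are joined by a chain of intersecting generic lines. To see the ``only if'' part, take two flats which differ by transposing two boxes in a row, at least one of them belonging to a pair. Giving these boxes equal entries, and choosing the other coordinates generically, produces a point which lies on a generic line in each flat. As all $t_s>0$, such moves connect any two flats with the same component in $\mathcal Y$.

So $\varphi$ induces a bijection $\mathcal Y\to\mathcal Y'$. The support of an indecomposable projective has the form $S\times\{y'\mid y'\ge y\}$. The projection to $\mathcal Y$ of its set of generic points is either empty or $\{y'\mid y'\ge y\}$, and every $y$ occurs. Our bijection therefore preserves the family of these principal upper sets. So it is an isomorphism of posets.\qed

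\subsection{Isomorphisms of Soergel algebras}
Let $\xi=(\mu,\nu;t)$, and identify $B_\xi$ with $R_\xi$. By \eqref{cartan}, an element $c$ of the center of $\bO_\xi$ has an image $c_\beta\in\cH_\beta$ for each $\beta$. Let
$$
\pi_\beta:\cH_\beta\to\mathcal K:=\cH(\mu)\otimes\cH(\nu),\qquad X_i\mapsto u^{\beta_i}X_i,\quad Y_i\mapsto u^{\beta_i}Y_i.
$$

\begin{Lemma}\label{transport}
The element $\pi_\beta(c_\beta)$ is independent of $\beta$.
\end{Lemma}

\begin{proof}
Note that $\pi_\beta$ sends $T_j$ to $u^{\beta_j}$, and sends $G_j$ to a polynomial independent of $\beta$. By Theorem~\ref{endo}, the module $(R_\xi/R_{>|\beta|})1_\beta\otimes_{\cH_\beta}\mathcal K$ is free over $\mathcal K$ on the vectors $f_Jv$, where $v:=1_\beta\otimes1$. The element $c$ acts on it as $\pi_\beta(c_\beta)$.

Suppose that $\beta_i>0$. Put $\beta':=\beta-\eps_i+\eps_{i-1}$ and $w:=f_i(z^{\beta_i-1})v$. Since the $G_j$ act as polynomials, (R3) shows that every $e_j(g)$ kills $w$. Hence $R_{>|\beta'|}w=0$. By \eqref{trunc} we have $f_i(z^k)v=0$ for $k\ge\beta_i$. So (R2) gives $p_j(z^k)w=0$ for $k\ge1$, that is, $T_jw=u^{\beta'_j}w$. Therefore $cw=w\,\pi_{\beta'}(c_{\beta'})$. As $w$ is a basis vector, $\pi_{\beta'}(c_{\beta'})=\pi_\beta(c_\beta)$. Such steps connect all compositions of $t$.
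\end{proof}

\begin{Theorem}\label{barclass}
Let $\xi$ and $\xi'$ be atypical integral blocks, possibly for different $(m,n)$. Then $\bO_\xi$ and $\bO_{\xi'}$ are equivalent if and only if $\xi$ and $\xi'$ are congruent.
\end{Theorem}

\begin{proof}
Congruent blocks of $\O$ are equivalent, hence so are their categories of prinjectives. Conversely, an equivalence gives an isomorphism $\Phi:R_\xi\to R_{\xi'}$ which matches the distinguished idempotents. Join $\kappa$ and $\lambda$ by an edge if $1_\kappa R_\xi1_\lambda\ne0$. By \eqref{mult}, this means that their words differ by at most one in each letter. The least number of $\kappa$ joined to a given $\lambda$ is $\binom{t+2}2$, and it is attained exactly for $\lambda=t\eps_i$ \cite[Lemma 4.16]{BG}. So $t=t'$, and $\Phi$ permutes the $t\eps_i$ by a translation or reflection of $\Z$. The presentation is compatible with translations, and with the reflection
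$$
T_i\mapsto T_{-i-1},\qquad G_i\mapsto G_{-i},\qquad e_i\mapsto f_{-i},\qquad f_i\mapsto e_{-i}.
$$
Replacing $\xi'$ by a congruent block, we may assume that $\Phi$ fixes each $t\eps_i$.

For $i\ll0$, the distance in the graph from $\lambda$ to $t\eps_i$ is $\max\supp\lambda-i$. So $\Phi$ preserves $\max\supp\lambda$. Let $\beta=t\eps_i$, and let $N_i$ be the ideal generated by the $1_\lambda$ with $\max\supp\lambda>i$. Then $1_\beta N_i1_\beta=1_\beta R_{>|\beta|}1_\beta$. Indeed, a basis element \eqref{basis} starting at $\beta$ passes through such a $\lambda$ if $J'\neq\varnothing$, and cannot end at one if $J'=\varnothing$. So $\Phi$ induces isomorphisms
$$
\Phi_i:\cH(\mu+t\eps_i)\otimes\cH(\nu+t\eps_i)\to\cH(\mu'+t\eps_i)\otimes\cH(\nu'+t\eps_i),
$$
compatible with the maps from the centers. Let $J_i^X$ and $J^Y_i$ be the ideals generated by the maximal ideals of the two factors on the left. By Proposition~\ref{rigid}, $\Phi_i$ takes them to the two corresponding ideals on the right, either in the same order or in the opposite order. Compositions matched in this way either both have one non-zero part, or have the same transpose.

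Suppose first that each of $\mu,\nu,\mu',\nu'$ has at most one non-zero part. The flag algebra factors on the left are then the $\cH(\gamma_j,t)$ for $j\in\supp\gamma\setminus\{i\}$. Letting $i$ vary, we get $\gamma=\gamma'$. So $\{\mu,\nu\}=\{\mu',\nu'\}$.

Otherwise we may assume, by symmetry, that $\mu'$ or $\nu'$ has at least two non-zero parts. Then the maximal ideals of the two factors of $\mathcal K'$ generate different ideals of $\mathcal K'$. Let $\mathcal C$ be the set of non-leading coefficients of the $G_j$ with $j\in\supp\mu$; these are central. For $i\notin\supp\mu$ their images generate $J_i^X$. By Lemma~\ref{transport} applied to $\Phi(\mathcal C)$, the ideal $\pi_{t\eps_i}(\Phi_i(J_i^X))$ of $\mathcal K'$ is the same for all such $i$. So the order of the matching is the same for all $i\notin\supp\mu$. Likewise it is the same for all $i\notin\supp\nu$, and hence for all $i$.

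Say $\mu+t\eps_i$ is matched with $\mu'+t\eps_i$ for all $i$; the other case is the same. Counting non-zero parts shows that $\supp\mu=\supp\mu'$, and taking $i$ large shows that $\mu^T=\mu'^T$. If the support has at most one element, then $\mu=\mu'$. If not, then $(\mu+t\eps_i)^T=(\mu'+t\eps_i)^T$ for all $i$, and comparing the sums of the squares of the parts gives $\mu_i=\mu_i'$. Similarly $\nu=\nu'$.
\end{proof}

\begin{Corollary}\label{counter}
Conjectures 4.34 and 4.37 of \cite{BG} are false. The ``only if'' part of Conjecture 4.34 is true for atypical blocks, even without gradability.
\end{Corollary}

\begin{proof}
The first conjecture predicts that $t,m,n$ and $\gamma^T$ classify the non-trivial integral blocks up to gradable derived equivalence. Similar blocks share these invariants. However, for $\gl_{3|4}(\C)$ and $t=1$, the cores $(2\eps_1,\eps_2+\eps_3+\eps_4)$ and $(\eps_2+\eps_3,2\eps_1+\eps_4)$ have the same $\gamma$ and are not similar. (These are the blocks which Coulembier showed to be inequivalent as Abelian categories; see \cite[\S4.8]{BG}.)

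The second conjecture predicts that $B_\xi$ is determined by $t,m,n$ and $\gamma$. For $\gl_{2|3}(\C)$ and $t=1$, the cores $(\eps_1,\eps_2+\eps_3)$ and $(\eps_2,\eps_1+\eps_3)$ have the same $\gamma$ and are not congruent.
\end{proof}

\begin{Remark}
For typical blocks, $m$ and $n$ are not invariants. The blocks $(\eps_1+\eps_2,n\eps_3;0)$ for $n\geq2$ are all equivalent to $\O(1,1)$. So \cite[Theorem 4.35(2)]{BG} needs a proviso when $t=0$. We have not classified the quotients $\bO_\xi$ up to derived equivalence.
\end{Remark}

\appendix
\section{Proof of Proposition~\ref{rigid}}\label{app}

We grade $\cH(\alpha)$ by half the cohomological degree, and let $\partial$ be its Euler derivation. Results like the following lemma are known in topology (compare \cite{ST}), but we include a proof.

\begin{Lemma}\label{gradings}
Every $\Z$-grading of a flag algebra $\cH=\cH(\alpha)$ is conjugate under an automorphism to an integer multiple of the standard one. The graded algebra $\cH$ determines $\alpha^T$.
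\end{Lemma}

\begin{proof}
Maximal tori of the algebraic group $\operatorname{Aut}\cH$ are conjugate. So for the first statement it suffices to show that every degree-preserving derivation $\delta$ is a multiple of $\partial$. We may assume that $\delta$ is real. Let $c_i$ be the first non-leading coefficient of $X_i$, for $i\in\supp\alpha$, and let $N$ be the top degree. By the degree formula of \cite[\S24.10]{BH}, the element $(\sum_iz_ic_i)^N$ is $\prod_{i<j}(z_i-z_j)^{\alpha_i\alpha_j}$ times a fixed non-zero class. So each linear form $z_i-z_j$ on the degree one part is an eigenvector for the transpose of $\delta$. The relations $(z_i-z_j)+(z_j-z_k)=z_i-z_k$ force the eigenvalues to agree. Subtracting a multiple of $\partial$, we may assume that $\delta$ vanishes in degree one.

Now $\delta$ kills an ample class and the top class. So it preserves the Lefschetz decomposition, and it is skew for the Hodge--Riemann forms, which are definite on the real primitive classes. Hence $\delta$ is semisimple with purely imaginary eigenvalues.

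The coefficients of $X_i$ generate the cohomology of a Grassmannian. The socle of this subalgebra is spanned by a power of $c_i$, and $\cH$ is free over it. So the ideal generated by the non-leading coefficients of $X_i$ is the annihilator of that power, and it is $\delta$-stable. Let $\m$ be the maximal ideal of $\cH$. The images of these ideals span $\m/\m^2$, and each is real and has dimension at most one in each degree. So $\delta$ has real eigenvalues on $\m/\m^2$. All of its eigenvalues are therefore zero, and $\delta=0$.

For the second statement, the degree $k$ part of $\m/\m^2$ has dimension $\max(\alpha_k^T-1,0)$. This determines all parts of $\alpha$ except for one largest part, which is then determined by $\dim\cH$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
Let $\m$ be the maximal ideal of $A$, and let $J_s$ be the ideal generated by the maximal ideal of $A_s$. In characteristic zero, a derivation of a small algebra preserves its maximal ideal. It follows that every derivation of $A$ preserves each $J_s$: restrict it to $A_s$, and apply an arbitrary linear functional to the product of the other factors to obtain a derivation of $A_s$. So the decomposition
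$$
\m/\m^2=Q_0\oplus\dots\oplus Q_r,\qquad Q_s\cong J_s/\m J_s,
$$
is stable under all derivations. For $s\ge1$, extend the Euler derivation of $A_s$ to a derivation $\partial_s$ of $A$ which kills the other factors. It defines a non-negative grading of $A$ whose positive part is $J_s$, and its image in $\m/\m^2$ is $Q_s$. We use primes for the second decomposition.

Let $s,k\ge1$. The derivation $\partial'_k$ induces a grading on the quotient $A_s$ of $A$. By Lemma~\ref{gradings}, it is zero or invertible on $Q_s$. Suppose that it is invertible. Then $Q_s\subseteq Q'_k$. So $\partial_s$ is non-zero on $Q'_k$, and by symmetry $Q_s=Q'_k$. Both composites $A'_k\to A\to A_s$ and $A_s\to A\to A'_k$ are then surjective, hence bijective. By Lemma~\ref{gradings}, and since both algebras are non-zero in degree one, they are isomorphic as graded algebras. So $(\alpha^s)^T=(\alpha'^k)^T$. Moreover, $J_s$ is homogeneous for $\partial'_k$, and $J_s/\m J_s$ lies in positive degrees. As $\m$ is nilpotent, Nakayama's lemma gives $J_s\subseteq J'_k$. By symmetry $J_s=J_k'$.

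It remains to exclude the possibility that, for some $s\geq1$, every $\partial'_k$ is zero on $Q_s$. By the previous paragraph, $\partial_s$ would then be zero on every $Q'_k$ with $k\ge1$. By Nakayama's lemma, each of these $J'_k$ would be generated by elements of $\ker\partial_s$. Since $A=(\ker\partial_s)\otimes A_s$, the quotient $A'_0\cong A/\sum_{k\ge1}J'_k$ would have $A_s$ as a tensor factor, contrary to hypothesis. The same holds with the two decompositions interchanged. So $Q_1,\dots,Q_r$ are $Q'_1,\dots,Q'_{r'}$ in some order, and the proof is complete.
\end{proof}

\end{document}
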